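# The Wadge degrees of elementary classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Wadge degrees of the form $\mathrm{Mod}(T)$, where $T$ is a first-order theory. This answers a question of Andrews, Gonzalez, Lempp, Rossegger and Zhu for arbitrary theories. We also extend their characterization of $\Pi^0_\omega$-completeness to incomplete theories. For complete theories we determine all degrees up to $\Pi^0_3$, and show that $\aleph_1$ new degrees occur in each $\Delta^0_n$ with $n\ge3$.

## 1. Introduction

Vocabularies are countable and relational, with symbols of positive arity. We write $X_L$ for the compact space of $L$-structures on $\omega$, and $\mathrm{Mod}(T)\subseteq X_L$ for the set of models of $T$. All pointclasses are boldface.

Let $\mathcal N=\omega^\omega$. The *Wadge class* $[A]$ of a set $A$ consists of its preimages under continuous maps with domain $\mathcal N$. Call a Wadge class *elementary* if it equals $[\mathrm{Mod}(T)]$ for some theory $T$.

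### Previous results

Andrews, Gonzalez, Lempp, Rossegger and Zhu [AGLRZ], extending work of Wadge on single sentences, proved the following.

* For complete $T$, the set $\mathrm{Mod}(T)$ is $\Pi^0_\omega$-complete iff $T$ has no $\forall_n$-axiomatization for any $n$. This fails for incomplete $T$.
* $\mathrm{Mod}(T)\in\Pi^0_n$ iff $T$ is $\forall_n$-axiomatizable.
* For $n\geq3$, complete theories realize $\Sigma^0_n$, $\Pi^0_n$ and the difference class $D_2(\Sigma^0_n)$.

At the end of their §4 they ask which $\Delta^0_n$ Wadge degrees are realized by theories, and which by complete theories. The related papers [EV, ELV, Zh] study which theories and types are boundedly axiomatizable. To my knowledge the question has remained open. For isomorphism classes the answer is known: only classes of the forms $\Sigma^0_\xi$, $\Pi^0_\xi$ and $D_2(\Sigma^0_\xi)$ occur [AM, AGHT].

### New results

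The pairs $\{\Gamma,\check\Gamma\}$ of non-self-dual Borel Wadge classes are well ordered. The position of a pair is the *rank* of its members. Rank $0$ consists of $\mathbf 0=\{\emptyset\}$ and $\mathbf 1=\{\mathcal N\}$. A set has *rank $<\lambda$* if it lies in a class of rank $<\lambda$. We write ranks as $\lambda+k$, with $\lambda$ zero or a limit and $k<\omega$.

Let $\lambda=0$ or $\operatorname{cf}\lambda=\omega$. Define $E_{\lambda,k}$ to be the class of $A\subseteq\mathcal N$ for which there are closed sets $F_0\supseteq\dots\supseteq F_k\supseteq F_{k+1}=\emptyset$ such that:

* near each point outside $F_0$, the set $A$ agrees with a set of rank $<\lambda$;
* $A\cap F_0=\bigcup_{i\text{ even}}(F_i\setminus F_{i+1})$.

This is one of the two classes of rank $\lambda+k$ (Lemma 3).

**Theorem A.** *The elementary Wadge classes are exactly:*

1. *$\Pi^0_\omega$;*
2. *the non-self-dual classes $\Gamma\subseteq\Delta^0_\omega$ of rank $\lambda+k$, where $\lambda=0$ or $\lambda$ has uncountable cofinality;*
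3. *the classes $E_{\lambda,k}\subseteq\Delta^0_\omega$ with $\operatorname{cf}\lambda=\omega$;*
4. *the joins $\Gamma\oplus\check\Gamma$, where $\Gamma$ is as in (2) with $\lambda\ne0$.*

For example, $D_\omega(\Sigma^0_1)$ is not elementary, but its dual is.

Let $\mathrm{Th}_n(M)$ be the set of $\exists_n$- and $\forall_n$-sentences true in $M$.

**Theorem B.** *For any theory $T$, the following are equivalent:*

1. *$\mathrm{Mod}(T)$ is $\Pi^0_\omega$-complete;*
2. *$\mathrm{Mod}(T)\notin\Sigma^0_\omega$;*
3. *some $M\in\mathrm{Mod}(T)$ satisfies $\mathrm{Th}_n(M)\nvdash T$ for all $n$.*

For complete $T$ this is the main theorem of [AGLRZ]. Its hardness direction uses their construction. Theorems A and C need new ones.

Call a countable ordinal *suitable* if it is a positive even integer or an infinite successor.

**Theorem C.** *Consider complete theories with infinite models.*

1. *The Wadge classes contained in $\Pi^0_3$ that they realize are exactly $\mathbf 1$, $\Pi^0_1$, $D_2(\Sigma^0_1)$, $\Pi^0_2$, $\Pi^0_3$, and $D_\alpha(\Sigma^0_2)$ for suitable $\alpha$.*
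2. *They realize $D_\alpha(\Sigma^0_n)$ for every $n\ge2$ and every suitable $\alpha$.*

I do not obtain the full list for complete theories above $\Pi^0_3$.

## 2. Wadge classes

Say that $A$ *is $\Gamma$ on $Y$* if $A\cap Y=B\cap Y$ for some $B\in\Gamma$. We regard $X_L$ as a closed subset, hence a retract, of $\mathcal N$. Thus $[A]\subseteq\Gamma$ iff $A$ is $\Gamma$ on $X_L$.

A set is in $D_\alpha(\Sigma^0_n)$ iff it has the form
$$\{x:\rho(x)\text{ and }\alpha\text{ have opposite parity}\},$$
where $\rho:\mathcal N\to\alpha+1$ and every set $\{\rho\le\gamma\}$ is $\Sigma^0_n$.

If $\alpha$ is even or infinite, this class is closed under intersection with $\Pi^0_n$ sets. To see this, first replace $\rho$ by $2+\rho$ if $\alpha$ is infinite. Then, off the $\Pi^0_n$ set, reset $\rho$ to the least ordinal with the parity of $\alpha$.

For a countable, possibly empty, family $(\Gamma_i)$, let $S_m(\Lambda;(\Gamma_i))$ be the class of sets $A$ for which there are *witnesses* $U_i\in\Sigma^0_m$ such that $A$ is $\Gamma_i$ on $U_i$ and $\Lambda$ off $\bigcup_iU_i$. By the reduction property, witnesses can be taken disjoint.

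*Terms* are generated from $0$ and $1$ by forming $(s;(t_i))$ from a term $s$ and a countable family of terms $t_i$. For $m\ge1$ put
$$\Gamma_m(0)=\mathbf 0,\qquad\Gamma_m(1)=\mathbf 1,\qquad \Gamma_m(s;(t_i))=S_m\big(\Gamma_{m+1}(s);(\Gamma_m(t_i))\big).$$
The last class contains $\Gamma_{m+1}(s)$ and each $\Gamma_m(t_i)$. So $\Gamma_m(t)$ contains $\emptyset$ if $0$ occurs in $t$, and contains $\mathcal N$ if $1$ occurs in $t$. Call $t$ *mixed* if both occur. Otherwise $\Gamma_m(t)$ is $\mathbf 0$ or $\mathbf 1$.

**Lemma 1.** (a) (Gluing.) *If $Z_j\in\Sigma^0_m$ and $A$ is $\Gamma_m(t)$ on $Y\cap Z_j$ for each $j<\omega$, then $A$ is $\Gamma_m(t)$ on $Y\cap\bigcup_jZ_j$.*

(b) *$\Gamma_{m+1}(t)$ consists of the preimages of $\Gamma_m(t)$ sets under $\Sigma^0_2$-measurable maps $\mathcal N\to\mathcal N$. The same holds for $D_\alpha(\Sigma^0_{m+1})$ and $D_\alpha(\Sigma^0_m)$.*

*Proof.* (a) Make the $Z_j$ disjoint and induct on $t=(s;(t_i))$. Let $(U_{ij})_i$ be disjoint witnesses for the $j$th piece, and put $U_i=\bigcup_j(U_{ij}\cap Z_j)$. By induction, $A$ agrees with some $B_i\in\Gamma_m(t_i)$ on $Y\cap U_i$, and with some $B\in\Gamma_{m+1}(s)$ on the rest of $Y\cap\bigcup_j Z_j$. Use $B_i$ on $U_i$ and $B$ elsewhere.

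(b) One inclusion follows by pulling back witnesses. For the other, unfold the definition of $A\in\Gamma_{m+1}(t)$, using disjoint witnesses at each step. All the witnesses are built from countably many open and closed sets. Let $h(x)$ list the values at $x$ of the characteristic functions of these sets. Each $\Sigma^0_{p+1}$ witness is the $h$-preimage of a $\Sigma^0_p$ set. After reduction at each step, these sets describe some $B\in\Gamma_m(t)$ with $A=h^{-1}(B)$. Difference classes are treated in the same way. ∎

In particular, $\Delta^0_2\subseteq\Gamma_2(s)$ for mixed $s$.

Besides Wadge's lemma, we use three known facts. A *$\xi$-base* is either the pair of classes of rank $\eta$, if $\xi=\eta+1$, or a countable family of non-self-dual classes whose ranks are below and cofinal in $\xi$, if $\xi$ is a limit.

* **(W1)** The non-self-dual classes within $\Delta^0_2$ are the $D_\alpha(\Sigma^0_1)$ and their duals, of rank $\alpha<\omega_1$.
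* **(W2)** The self-dual Borel classes are exactly the joins of bases. (A set belongs to the join of $\mathcal F$ if it is in a member of $\mathcal F$ on each piece of a clopen partition.) If $\mathcal F$ is a $\xi$-base, the classes of rank $\xi$ are $S_1(\mathbf 0;\mathcal F)$ and $S_1(\mathbf 1;\mathcal F)$.
* **(W3)** The non-self-dual Wadge classes within $\Delta^0_\omega$ are exactly the classes $\Gamma_1(t)$.

For (W1) and (W2), see [Wa, VW, MR]. Fact (W3) is the two-valued $\Delta^0_\omega$ case of the description by Kihara and Montalbán [KM]; see also [Se]. Their notation for $(s;(t_i))$ is $\langle s\rangle^{\to}\bigsqcup_i t_i$, and Lemma 1(b) identifies $\Gamma_2(s)$ with the class of their jump $\langle s\rangle$. From now on, only ranks of subclasses of $\Delta^0_\omega$ are considered.

Call a class *stable* if it is closed under intersection with closed sets.

**Lemma 2.** *Every $\Gamma_1(t)$ of infinite rank is stable.*

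*Proof.* Induct on $t=(s;(t_i))$. Let $A$ have witnesses $U_i$, and let $C$ be closed.

Suppose the ranks of the $\Gamma_1(t_i)$ have no finite bound. On each $U_i$, the set $A\cap C$ is $\Gamma_1(t_j)$ for some $j$. Indeed, if $\Gamma_1(t_i)$ has infinite rank, take $j=i$; otherwise take $t_j$ of sufficiently large rank. On $\mathcal N\setminus C$ it is also $\Gamma_1(t_j)$ for some $j$, being empty. Elsewhere it agrees with $A$. Gluing gives $A\cap C\in\Gamma_1(t)$.

If the ranks have a finite bound, then $s$ is mixed, since otherwise $\Gamma_1(t)$ would have finite rank. Gluing along $\Sigma^0_2$ sets then gives $A\cap C\in\Gamma_2(s)\subseteq\Gamma_1(t)$. ∎

Put $\varepsilon_k=\mathbf 1$ for even $k$ and $\varepsilon_k=\mathbf 0$ for odd $k$.

**Lemma 3.** *We have $E_{0,0}=\mathbf 1$, and $E_{\lambda,0}=S_1(\mathbf 1;\mathcal F)$ for any $\lambda$-base $\mathcal F$. Moreover $E_{\lambda,k+1}=S_1(\varepsilon_{k+1};E_{\lambda,k})$, and $E_{\lambda,k}$ is non-self-dual of rank $\lambda+k$.*

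*Proof.* The equalities follow from the definition and gluing. In the last one, the witness is the complement of the smallest closed set of the chain.

For the rank, induct on $k$, starting from (W2). Dualizing the equalities gives $\check E_{\lambda,k}=S_1(\varepsilon_{k+1};\mathcal G)$, where the members of $\mathcal G$ have smaller rank and so lie within $E_{\lambda,k}$. Hence
$$S_1(\varepsilon_{k+1};E_{\lambda,k},\check E_{\lambda,k})=S_1(\varepsilon_{k+1};E_{\lambda,k}),$$
and (W2) applies. ∎

## 3. Proof of Theorem B

(1)⇒(2) is clear.

(2)⇒(3). The set $Y_n=\{M:\mathrm{Th}_n(M)\vdash T\}$ equals
$$\bigcap_{\varphi\in T}\bigcup\{\mathrm{Mod}(\psi):\psi\vdash\varphi,\ \psi\text{ a Boolean combination of }\exists_n\text{-sentences}\}.$$
So it is $\Pi^0_{n+2}$. If (3) fails, then $\mathrm{Mod}(T)=\bigcup_nY_n\in\Sigma^0_\omega$.

(3)⇒(1). We use [AGLRZ, Theorem 3.3], which says the following. Let $T^*$ and $T_n\ne T^*$ be complete theories, where $T_n$ has the same $\exists_n$-sentences as $T^*$. Then for each $\Pi^0_\omega$ set $P$, some continuous map sends $P$ into $\mathrm{Mod}(T^*)$ and its complement into $\bigcup_n\mathrm{Mod}(T_n)$.

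Apply this to $T^*=\mathrm{Th}(M)$ and completions $T_n\supseteq\mathrm{Th}_n(M)$ that do not contain $T$. ∎

Thus every elementary class is $\Pi^0_\omega$ or lies within $\Delta^0_\omega$. True arithmetic realizes $\Pi^0_\omega$ [AGLRZ].

## 4. Theorem A: the obstruction

Let $A=\mathrm{Mod}(T)\subseteq X=X_L$. Let $K_\lambda$ be the set of points of $X$ with no neighbourhood in $X$ on which $A$ agrees with a set of rank $<\lambda$. In particular, $K_0=X$.

**Lemma 4.** *If $\operatorname{cf}\lambda=\omega$, then $A\cap K_\lambda$ is dense in $K_\lambda$.*

*Proof.* By (W2), choose an increasing $\lambda$-base $(\Lambda_j)$ with $S_1(\mathbf 0;\Lambda_j)\subseteq\Lambda_{j+1}$. Let $H_j$ be the set of points of $X$ with no neighbourhood on which $A$ is $\Lambda_j$. These sets decrease to $K_\lambda$. Each is closed and isomorphism-invariant, so $H_j=\mathrm{Mod}(\Theta_j)$ for a universal theory $\Theta_j$.

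Let $V$ be a basic open set meeting $K_\lambda$. We claim that $V$ meets $A\cap H_j$ for every $j$. Otherwise $A$ is empty on $V\cap H_j$ and, by gluing, is $\Lambda_j$ on $V\setminus H_j$. Then $A$ is $\Lambda_{j+1}$ on $V$, a contradiction.

Let $\delta$ be the existential sentence saying that distinct elements realize the finite diagram defining $V$. By the claim, every finite subset of $T\cup\{\delta\}\cup\bigcup_j\Theta_j$ has an infinite model. So the whole theory has a countably infinite model. A copy of it lies in $V\cap A\cap K_\lambda$. ∎

**Lemma 5.** *Let $\lambda=0$ or $\operatorname{cf}\lambda=\omega$, and let $A\subseteq X$ be any set with $A\cap K_\lambda$ dense in $K_\lambda$. If $A$ is $\check E_{\lambda,k}$ on a nonempty clopen $V\subseteq X$, then $A$ is $E_{\lambda,k}$ on $V$.*

*Proof.* Let $(F_i)$ be a chain for an $E_{\lambda,k}$ set that agrees with the complement of $A$ on $V$. Then $K_\lambda\cap V\subseteq F_0$ and $A\cap V\cap F_0\subseteq F_1$. Density gives $K_\lambda\cap V\subseteq F_1$. Pull back $A$ and the sets $F_i'=K_\lambda\cap V\cap F_{i+1}$, for $i\le k$, along a retraction $\mathcal N\to V$. They satisfy the definition of $E_{\lambda,k}$. ∎

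Let $\operatorname{cf}\lambda=\omega$. By Lemmas 4 and 5 and gluing, neither $\check E_{\lambda,k}$ nor $E_{\lambda,k}\oplus\check E_{\lambda,k}$ is elementary. The join of a $\lambda$-base is not elementary either: a subset of the compact space $X$ that is locally of rank $<\lambda$ has rank $<\lambda$.

Finally, $X$ has a dense orbit, since finite diagrams can be placed on disjoint sets. So an invariant set or its complement is dense. Lemma 5 with $\lambda=0$ therefore excludes $\Gamma\oplus\check\Gamma$ when $\Gamma$ has finite rank.

By (W2), every class not listed in Theorem A has now been excluded.

## 5. Theorem A: the constructions

Sentences $\sigma$ and $\sigma_i$ $(i\in I)$ form an *$m$-selector* if each $\sigma_i$ implies $\sigma$ and, for all disjoint $\Sigma^0_m$ sets $U_i$, there is a continuous map $g$ with
$$g(x)\models\sigma_i\iff x\in U_i,\qquad g(x)\models\sigma\iff x\in\textstyle\bigcup_iU_i.$$
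Given a selector and theories $T_*,T_i$, all in disjoint vocabularies, form
$$T=\{\neg\sigma\to\varphi:\varphi\in T_*\}\cup\{\sigma_i\to\varphi:i\in I,\ \varphi\in T_i\}\cup\{\neg(\sigma_i\wedge\sigma_j):i\ne j\}.\tag{1}$$
The vocabularies can be interpreted independently on $\omega$. Running $g$ and the separate reductions side by side gives
$$[\mathrm{Mod}(T)]\supseteq S_m\big([\mathrm{Mod}(T_*)];([\mathrm{Mod}(T_i)])\big).\tag{2}$$

When $I$ is infinite, compactness produces structures that satisfy $\sigma$ but no $\sigma_i$. For $m\ge2$ we can keep this set of structures $\Sigma^0_m$.

**Lemma 6.** *For $m\ge2$ there is an $m$-selector with $I=\omega$ such that the sets $\mathrm{Mod}(\sigma_i)$ are disjoint and $\Sigma^0_m$, and $\mathrm{Mod}(\sigma)\setminus\bigcup_i\mathrm{Mod}(\sigma_i)$ is $\Sigma^0_m$.*

*Proof.* Read $\Sigma^0_0=\Pi^0_0$ as "clopen". Let
$$\psi(y)=\forall z_1\exists z_2\cdots R(y,\bar z),\qquad \chi(y,y')=\exists z_1\forall z_2\cdots R'(y,y',\bar z)$$
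have $m-1$ and $m-2$ quantifiers respectively. By interpreting $R,R'$ continuously in $x$, we can make the instances of $\psi$ hold on any prescribed $\Pi^0_{m-1}$ sets, and those of $\chi$ on any prescribed $\Sigma^0_{m-2}$ sets.

With a new binary symbol $J$, write $y\prec y'$ for $J(y,y')\wedge\neg J(y',y)$. Put
$$B(y,y')=(y\prec y'\wedge\chi(y,y'))\vee(y'\prec y\wedge\neg\chi(y',y)),$$
$$\phi(y)=\psi(y)\wedge\forall y'\,(y'\ne y\to B(y,y')).$$
In every structure $B$ is asymmetric, so $\phi$ has at most one solution. Each instance of $\phi$ defines a $\Pi^0_{m-1}$ set. With new unary symbols $P_i$, let
$$\sigma=\exists y\,\phi(y),\qquad\sigma_i=\exists y\,\Big(\phi(y)\wedge P_i(y)\wedge\bigwedge_{j<i}\neg P_j(y)\Big).$$
By uniqueness, the $\sigma_i$ are incompatible, and the remainder is defined by $\exists y\,(\phi(y)\wedge\bigwedge_i\neg P_i(y))$. The complexity bounds follow.

Now let $U_i$ be disjoint $\Sigma^0_m$ sets. Write $\bigcup_iU_i=\bigcup_pC_p$, where each $C_p$ is $\Pi^0_{m-1}$ and lies in some $U_{i(p)}$. Write $\mathcal N\setminus C_p=\bigcup_jH_{p,j}$ with $H_{p,j}\in\Pi^0_{m-2}$. For $u\in\omega^{<\omega}$ put
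$$C'_u=C_{|u|}\cap\bigcap_{q<|u|}\Big(H_{q,u(q)}\setminus\bigcup_{j<u(q)}H_{q,j}\Big).$$
These are $\Pi^0_{m-1}$ sets with union $\bigcup_iU_i$.

For $u\ne v$, some $H_{q,j}$ contains one of $C'_u,C'_v$ and misses the other. If $u(q)\ne v(q)$, take $j=\min(u(q),v(q))$. If $u$ is a proper initial segment of $v$, take $q=|u|$ and $j=v(q)$.

Identify the universe with $\omega^{<\omega}$. For each unordered pair choose such a set $H$, and name the pair $u,v$ so that $C'_u\cap H=\emptyset$ and $C'_v\subseteq H$. Declare $u\prec v$, and make $\chi(u,v)$ hold iff $x\notin H$. Make $\psi(u)$ hold iff $x\in C'_u$, and make $P_i(u)$ hold iff $i=i(|u|)$. Then $\phi(u)$ holds iff $x\in C'_u$, as required. ∎

**Proposition 7.** *$\Gamma_m(t)$ is elementary for every term $t$ and every $m\ge2$.*

*Proof.* Induct on $t$, for all $m$ at once. The terms $0$ and $1$ are realized by an inconsistent theory and the empty theory. Let $t=(s;(t_i))$, and let $T_*,T_i$ realize $\Gamma_{m+1}(s),\Gamma_m(t_i)$.

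If the family is empty, use $T_*$. Otherwise, by gluing, we may repeat terms and assume $I=\omega$. Take the selector of Lemma 6. If no $t_i$ contains $1$, then $T_*\cup\{\neg\sigma\}$ realizes $\Gamma_m(t)$.

Suppose some $t_j$ contains $1$, and use (1). The set $\mathrm{Mod}(T)$ is $\Gamma_m(t_i)$ on $\mathrm{Mod}(\sigma_i)$ and $\Gamma_{m+1}(s)$ off $\mathrm{Mod}(\sigma)$. It contains the remaining $\Sigma^0_m$ set, which we glue to $\mathrm{Mod}(\sigma_j)$. So equality holds in (2). ∎

**Lemma 8.** *Let $\Lambda_i\subseteq\Delta^0_\omega$ $(i\in I)$ be countably many elementary non-self-dual classes. Suppose that*

* *$|I|\le1$ or every $\Lambda_i$ is stable; and*
* *$I$ is finite or $1$ occurs in $s$.*

*Then $S_1(\Gamma_2(s);(\Lambda_i))$ is elementary.*

*Proof.* Let $\sigma_i=\exists y\,(P(y)\wedge P_i(y))$. Let $\sigma=\bigvee_i\sigma_i$ if $I$ is finite, and $\sigma=\exists y\,P(y)$ otherwise. This is a $1$-selector: write $U_i=\bigcup_jC_{ij}$ with $C_{ij}$ clopen, and put the element $\langle i,j\rangle$ into $P$ and $P_i$ iff $x\in C_{ij}$.

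Use (1), with $T_*$ from Proposition 7. On the open set $\mathrm{Mod}(\sigma_i)$, the set $\mathrm{Mod}(T)$ is $\mathrm{Mod}(T_i)$ intersected with a closed set, which is everything if $|I|=1$. So it is $\Lambda_i$ there. Off these open sets it equals $\mathrm{Mod}(T_*)$ if $I$ is finite, and $\mathrm{Mod}(T_*)\cup\mathrm{Mod}(\sigma)$ otherwise. In both cases it is $\Gamma_2(s)$ there, by gluing. So equality holds in (2). ∎

**End of the proof of Theorem A.** We realize the classes in items (2) and (3) by induction on rank.

Suppose $\operatorname{cf}\mu=\omega$ and the induction has reached $\mu$. Then there is a $\mu$-base $\mathcal F_\mu$ of stable elementary classes. For $\mu=\omega$, take the classes $D_{2j}(\Sigma^0_1)$. For $\mu>\omega$, use Lemma 2.

*Finite ranks, and ranks $\lambda+k$ with $\operatorname{cf}\lambda=\omega$.* Apply Lemma 8 to the formulas of Lemma 3, using $\mathcal F_\lambda$ when $\lambda>0$. For finite ranks, apply it also to the dual formulas.

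*Ranks $\lambda+k+1$ with $\operatorname{cf}\lambda>\omega$.* Both classes of rank $\lambda+k$ are elementary and stable. Apply (W2) and Lemma 8.

*Rank $\lambda$ with $\operatorname{cf}\lambda>\omega$.* Write the class as $\Gamma=\Gamma_1(t)$, with $t=(s;(t_i))$ of least height. Each $\Gamma_1(t_i)$ has rank $<\lambda$, so these ranks are bounded below $\lambda$. Hence $s$ is mixed, since otherwise (W2) would give $\Gamma$ rank $<\lambda$.

Define a family $\mathcal G_i$ by the following cases, which are exhaustive by induction.

* If $\Gamma_1(t_i)$ has finite rank, $\mathcal G_i=\emptyset$.
* If it is elementary of infinite rank, $\mathcal G_i=\{\Gamma_1(t_i)\}$.
* If it is $\check E_{\mu,k}$ with $\operatorname{cf}\mu=\omega$, then $\mathcal G_i=\mathcal F_\mu$.

The class $\Gamma'=S_1(\Gamma_2(s);\bigcup_i\mathcal G_i)$ is elementary by Lemma 8, and $\Gamma'\subseteq\Gamma$ by gluing.

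Conversely, let $A\in\Gamma$ have witnesses $U_i$. In each case there is an open $U_i'\subseteq U_i$ such that $A$ is locally in members of $\mathcal G_i$ on $U_i'$, and is $\Delta^0_2$ on $U_i\setminus U_i'$. Since $s$ is mixed, gluing shows that $A$ is $\Gamma_2(s)$ off $\bigcup_iU_i'$. Thus $\Gamma=\Gamma'$.

For item (4), let $T_0,T_1$ realize $\Gamma,\check\Gamma$ in disjoint vocabularies. Let $T$ say that a new unary predicate $P$ is empty or everything, that $T_0$ holds in the first case, and that $T_1$ holds in the second. Both $\mathrm{Mod}(T_0)$ and $\mathrm{Mod}(T_1)$ reduce to $\mathrm{Mod}(T)$. By stability, $\mathrm{Mod}(T)$ is $\Gamma$ on the clopen set where $\neg P(0)$ holds, and $\check\Gamma$ on its complement. So $T$ realizes $\Gamma\oplus\check\Gamma$. ∎

## 6. Complete theories: restrictions

Let $T$ be complete, with $A=\mathrm{Mod}(T)\ne\emptyset$. Structures with the same existential theory have the same orbit closure. So an open set that meets $A$ meets every orbit in $A$.

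**Proposition 9.** *If $A\in\Delta^0_\omega$, then $[A]$ is $\mathbf 1$, $\Pi^0_1$, $D_2(\Sigma^0_1)$, or $\Gamma_2(s)$ for a mixed term $s$.*

*Proof.* By (W2) and (W3), there are a term $t$ and an open $V\subseteq X_L$ meeting $A$ such that $\Gamma_1(t)\subseteq[A]$ and $A$ is $\Gamma_1(t)$ on $V$. Choose such a pair with $t$ of least height. Countably many translates of $V$ cover an open set $W\supseteq A$.

If $t=(s;(t_i))$, minimality implies that the witnesses miss $A\cap V$. If $s$ is mixed, gluing shows that $A$ is $\Gamma_2(s)$ on $V$, then on $W$, then on $X_L$. Hence $[A]=\Gamma_2(s)$.

In all other cases $A$ is relatively closed in $V$, hence in $W$. So $A\in D_2(\Sigma^0_1)$, and $[A]$ is non-self-dual by Theorem A.

It remains to exclude $\Sigma^0_1$. If $L$ contains a symbol $R$, every nonempty open set contains structures in which $\{a:R(a,\dots,a)\}$ is finite and structures in which it is infinite. So $A$ can be open only if $L=\emptyset$, and then $[A]=\mathbf 1$. ∎

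We now prove that the list in Theorem C(1) is exhaustive. By Wadge's lemma and Proposition 9, we may assume that $[A]=\Gamma_2(s)\subseteq\Delta^0_3$ with $s$ mixed. By Lemma 1(b), $\Gamma_1(s)$ contains neither $\Sigma^0_2$ nor $\Pi^0_2$, so it lies within $\Delta^0_2$. Thus $[A]$ is $D_\alpha(\Sigma^0_2)$ or its dual, for some $\alpha\ge1$.

By the theorems of Vaught [Va] and D. Miller [DM], the sets $U_\gamma=\{\rho\le\gamma\}$, $\gamma<\alpha$, in a difference representation of an invariant set can be taken to be defined by infinitary $\Sigma_2$-sentences. So there is a countable family $\mathcal P$ of partial types consisting of universal formulas, such that each $U_\gamma$ is a union of sets $\{M:M\text{ realizes }p\}$ with $p\in\mathcal P$.

By the omitting types theorem, some $M_0\in A$ realizes only those $p\in\mathcal P$ that every model of $T$ realizes. So $\beta=\rho(M_0)$ is the maximum of $\rho$ on $A$.

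**Case 1: $\beta=\alpha$.** We show that $[A]=\Pi^0_2$. Let $F=\overline A$, and let $N\in X_L$ satisfy the $\forall_2$-sentences of $T$. The orbit of $N$ is a dense subset of $F$. If a set $p(\bar y)$ of universal formulas is realized on a nonmeager subset of $F$, then some closed set $\{M:M\models p(\bar a)\}$ has interior in $F$. So $N$ realizes $p$.

Taking $N=M_0$ shows that $\bigcup_{\gamma<\alpha}U_\gamma$ is meager in $F$. Hence $A$ is comeager in $F$. It follows that every $N$ as above satisfies the $\exists_2$-sentences of $T$.

Therefore the same members of $\mathcal P$ are finitely satisfiable in $N$ and in $M_0$. Take countable elementary extensions of both that realize all these members. They have the same value of $\rho$, so $N\models T$. Thus $A\in\Pi^0_2$, and $[A]=\Pi^0_2$.

**Case 2: $\beta<\alpha$.** Then $A\in D_{\beta+1}(\Sigma^0_2)$. So $[A]=D_\alpha(\Sigma^0_2)$ and $\alpha=\beta+1$.

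Suppose $\alpha$ is finite and odd. Then $U_0\subseteq A$. Also $U_0\neq\emptyset$, since otherwise $A\in D_{\alpha-1}(\Sigma^0_2)$. Take a model with a tuple $\bar c$ realizing one of the types defining $U_0$. In an elementary extension, take a nonconstant sequence indexed by $\mathbb Q$ and indiscernible over $\bar c$.

The substructure on $\bar c$ and this sequence still realizes the type, so it satisfies $T$. Its automorphism group has finitely many orbits on $n$-tuples for each $n$. Hence $T$ is $\aleph_0$-categorical, and $A=U_0$ is an isomorphism class with $[A]=\Sigma^0_2$. But no isomorphism class is $\Sigma^0_2$-complete [AM, AGHT]. So $\alpha$ is suitable. ∎

## 7. Complete theories: constructions

The classes $\mathbf 1$, $\Pi^0_1$, $D_2(\Sigma^0_1)$ and $\Pi^0_2$ are realized by an infinite set with, respectively, no structure, an empty predicate, a singleton predicate, and an infinite coinfinite predicate. For $\Pi^0_3$, see [AGLRZ, §4].

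The copies of the order $1+\mathbb Q$ form a $D_2(\Sigma^0_2)$ set. This set is dense among linear orders and misses the dense $G_\delta$ set of copies of $\mathbb Q$, so it is not $\Pi^0_2$. By §6, $\mathrm{Th}(1+\mathbb Q)$ realizes $D_2(\Sigma^0_2)$.

Now fix a suitable $\alpha=\beta+1\ge4$. Call an ordinal *negative* if it has the parity of $\alpha$, and *positive* otherwise. Let $\iota\in\{0,1\}$ be the least negative ordinal. Choose:

* a map $n\mapsto r(n)$ from $\omega$ onto the negative ordinals in $[\iota+2,\alpha)$, taking each value infinitely often;
* for each $n$, a map $k\mapsto r(n,k)$ from $\omega$ onto the positive ordinals in $[\iota+1,r(n))$, extended by $r(n,\infty)=\iota+1$;
* a list $(n_e,k_e)_{e<\omega}$ in which every pair in $\omega^2$ occurs infinitely often.

### 7.1. The theory

We describe a structure with sets $G_0\supseteq G_1\supseteq\cdots$, maps $f_e$ given by their graphs, disjoint sets $Q_n\subseteq G_0$, a set $\mathrm{Al}\subseteq G_0$, and relations $C_{n,k}\subseteq G_0^2$.

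An element of $G_0$ has *level* $e$ if it lies in $G_e\setminus G_{e+1}$. If it lies in every $G_e$, it is a *generator* and has level $\infty$. Its *label* is $n$ if it lies in $Q_n$, and $\infty$ if it lies in no $Q_n$. It is *alive* if it lies in $\mathrm{Al}$, and *dead* otherwise.

**(A1)** Each $f_e:G_{e+1}^2\to G_e\setminus G_{e+1}$ is a bijection. Elements of level $e$ have label $n_e$. Each $G_e$ contains a dead element.

**(A2)** $C_{n,0}(a,w)$ holds iff $a,w$ are alive, $a$ has label $n$, and $w$ has level $n$. Also $C_{n,k+1}\subseteq C_{n,k}$, and the truth value of $C_{n,k}(a,w)$ is the same for all $w$ with $C_{n,0}(a,w)$. If such a $w$ exists, we call $\sup\{k:C_{n,k}(a,w)\}\le\infty$ the *colour* of $a$. If an element of level $e$ has a colour, that colour is $k_e$.

Say that $a$ *conflicts with* $c$ if both are alive, their labels are $n<n'<\infty$ respectively, $a$ has a colour $k$, and
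$$k>n'\quad\text{or}\quad r(n')\ge r(n,k).$$

**(A3)** $f_e(a,c)$ is alive iff $a,c$ are alive and either $c$ has label $>e$ or $a$ conflicts with $c$.

In (A3), only conflicts with $n<n'\le e$ matter. In that case $w=f_n(c,c)$ is alive by the first alternative, so the colour of $a$ can be read at this $w$. We formalize (A3) in this way. It is then a universal sentence for each $e$.

The *hidden* relations $\mathrm{Al}$ and $C_{n,k}$ are not themselves in the vocabulary. Following Marker [Ma], we replace each hidden relation $R$ by a symbol $M_R$ with one more argument. For $\bar a$ in $G_0$, we read $R(\bar a)$ as $\neg\exists y\,M_R(\bar a,y)$, and call such a $y$ a *marker*.

**(A4)** Only tuples from $G_0$ have markers, and markers lie outside $G_0$. Each pair $(R,\bar a)$ has at most one marker, and different pairs have different markers. A further unary predicate $P$ is infinite and disjoint from $G_0$ and the markers.

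Let $T^0$ consist of these axioms. Each instance of a hidden relation is a closed condition, so $\mathrm{Mod}(T^0)$ is $\Pi^0_2$. Let $\theta_e$ say that some element of level $e$ is alive, and put
$$T=T^0\cup\{\theta_e:e<\omega\}.$$
If $f_e(a,c)$ is alive, so is $f_{e'}(a,c)$ for $e'\le e$. Hence a model of $T^0$ satisfies $T$ iff the finite levels of its alive elements are unbounded. The consistency of $T$ will follow from §7.4.

### 7.2. Completeness

We prove:

$(*)$ *Any two countable models of $T$ have isomorphic reducts to each finite vocabulary.*

Fix $l$. In a model of $T$, every alive element with a finite label has a colour. The *kind* of $a\in G_0$ records whether $a$ is alive, the value $\min(\text{label},l)$, and, if $a$ is alive with label $<l$, the value $\min(\text{colour},l)$.

Every finite level contains both alive and dead elements. By the choice of $(n_e,k_e)$, every kind occurs infinitely often in $G_l$. So between two countable models there is a kind-preserving bijection $\pi$ of the sets $G_l$.

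Extend it for $e=l-1,\dots,0$ by $\pi(f_e(a,c))=f_e(\pi a,\pi c)$. By (A1)–(A3), the kinds of $a$ and $c$ determine the kind of $f_e(a,c)$ when $e<l$. So $\pi$ preserves kinds. It therefore preserves $\mathrm{Al}$, $Q_n$ and $C_{n,k}$ for $n<l$ and $k\le l$.

Extend $\pi$ to the markers of these hidden relations and to $P$. The remaining elements satisfy none of the relations considered. There are infinitely many of them, since they include the markers of $C_{l,0}$. Match them arbitrarily. This proves $(*)$.

### 7.3. The upper bound

Define $\rho(M)$ to be the least ordinal whose condition below holds in $M$, or $\alpha$ if none holds.

| Condition | Ordinal |
|---|---|
| $T^0$ fails | $\iota$ |
| an alive generator has label $\infty$, or two generators conflict | $\iota+1$ |
| an alive generator has label $n$ and colour $k\le\infty$ | $r(n,k)$ |
| an alive generator has label $n$ | $r(n)$ |
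| $\theta_0$ holds | $\beta$ |

There are countably many conditions, and each is $\Sigma^0_2$. So it suffices to show that $M\models T$ iff $\rho(M)$ is positive.

This is clear if $T^0$ fails. If $T^0$ and the second condition hold, (A3) gives every $\theta_e$, and $\rho(M)=\iota+1$. Assume now that the first two conditions fail.

Suppose alive generators $a,c$ have labels $n<n'$. Then $f_n(c,c)$ is alive, so $a$ has a colour $k$. Since there is no conflict,
$$r(n')<r(n,k)<r(n).\tag{3}$$
So the alive generators have only finitely many labels. Let $n$ be the largest, or $n=0$ if there are no alive generators.

If $e\ge n$ and $f_e(a,c)$ is alive, then by (A3) the elements $a,c$ are alive and are not both generators. So there is an alive element of a larger finite level. Hence $M\models T$ iff $M\models\theta_n$.

If there are no alive generators, $\rho(M)$ is $\beta$ when $\theta_0$ holds and $\alpha$ otherwise. If there are some, (3) shows that $\rho(M)$ is some $r(n,k)$ when $\theta_n$ holds and $r(n)$ otherwise. In both cases the parity is correct. Thus $\mathrm{Mod}(T)\in D_\alpha(\Sigma^0_2)$.

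### 7.4. Hardness

Let $B\in D_\alpha(\Sigma^0_2)$ be given by $\rho_0$. Replacing $\rho_0$ by $2+\rho_0$ if $\alpha$ is infinite, we may assume $\rho_0\ge\iota$. Put $\rho=\max(\rho_0,\iota+1)$. Then $x\in B$ iff $\rho_0(x)\ne\iota$ and $\rho(x)$ is positive.

**A tree of closed sets.** We build a countable tree. Each node $u$ has a nonempty closed set $Z_u$ and an ordinal $\gamma_u$, with $\rho\le\gamma_u$ on $Z_u$. Its children have smaller ordinals of the opposite parity, and their sets partition $Z_u\cap\{\rho<\gamma_u\}$. Thus the nodes whose sets contain a given $x$ form a finite path, ending at a node with ordinal $\rho(x)$.

Call a node positive or negative according to its ordinal. Negative nodes $v$ carry a number $n(v)$, and positive nodes $u$ carry a number $k(u)$. The root has set $\mathcal N$, ordinal $\alpha$ and number $0$. Every other negative node will satisfy $\gamma_v=r(n(v))$.

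*Children of a negative node $v$.* The set $Z_v\cap\{\rho<\gamma_v\}$ is the union of the $\Sigma^0_2$ sets $Z_v\cap\{\rho\le\gamma\}$ for positive $\gamma\in[\iota+1,\gamma_v)$. Partition it into countably many closed sets $Z_u$, each inside one of these sets, and let $\gamma_u$ be the corresponding $\gamma$. Choose $k(u)<\omega$ with $r(n(v),k(u))=\gamma_u$. If $v$ is the root, take $k(u)=0$.

*Children of a positive node $u$ with parent $v$.* Write $Z_u\cap\{\rho<\gamma_u\}=\bigcup_jH_j$ with $H_j$ closed. Do this so that $\rho\le\delta_j$ on $H_j$, where $\delta_j$ is a value of $n\mapsto r(n)$, and $\delta_j<\gamma_u$ unless $H_j$ is empty.

For every $x\in\mathcal N$, define the *$u$-chain* $a_0,a_1,\dots$ as follows. Put $e_{-1}=\max(n(v),k(u))$. At step $j$, give $a_j$ the least label $m_j>e_{j-1}$ with $r(m_j)=\delta_j$.

* If $x\in H_j$, make $a_j$ a generator and stop.
* Otherwise, let $e_j$ be the least $e>m_j$ such that $n_e=m_j$ and no point of $H_j$ extends $x{\restriction}e$. Give $a_j$ level $e_j$, and declare $a_j=f_{e_j}(a_{j+1},a_{j+1})$.

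The *name* of $a_j$ is $(u,e_0,\dots,e_{j-1})$. A given name occurs for a clopen set of $x$, and occurs as a generator for a closed set of $x$. These closed sets partition $\bigcup_jH_j$. Each nonempty one is the set of a child $v'$ of $u$, with $n(v')=m_j$ and $\gamma_{v'}=\delta_j$. We call this $a_j$ the *generator of $v'$*.

**The structure at $x$.** Take the chains of all positive nodes, together with one extra generator $d$ of label $\infty$. Close freely under the $f_e$. That is, if $a,c$ have level $>e$ and $f_e(a,c)$ has not been declared a chain element, add an element with name $f_e(a,c)$, level $e$ and label $n_e$.

Assign *intended colours* as follows. An element of level $e$ gets $k_e$. The generator of $v$ gets $k(u)$ if $x\in Z_u$ for a child $u$ of $v$. All other generators get $0$.

The element $d$ is dead. Elements of the $u$-chain are alive iff $x\in Z_u$. For the other elements, define aliveness recursively by (A3), using intended colours. Let $C_{n,k}(a,w)$ hold iff $a,w$ are alive, $a$ has label $n$, $w$ has level $n$, and the intended colour of $a$ is at least $k$.

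Then (A1)–(A3) hold. For chain elements, (A3) follows from $m_{j+1}>e_j$. For the others, note that whenever a conflict matters in (A3), the colour exists and equals the intended colour.

Add the required markers. Write $\{\rho_0\ne\iota\}$ as a decreasing intersection of open sets $O_j$, and add a $j$th element to $P$ iff $x\in O_j$. The resulting structure $M_x$ satisfies $T^0$ iff $\rho_0(x)\ne\iota$.

The *support* of an element of $G_0$ is the finite set of positive nodes occurring in its name. The support of an alive element is nonempty and lies on the path of $x$.

**Claim 1.** *Let $v$ be negative and $x\in Z_v$. If $c$ is alive and its support consists of ancestors of $v$, then $c$ has level $<n(v)$ or is a generator with label $\le n(v)$.*

*Proof.* Along the path to $v$, the numbers $m_0<e_0<m_1<\cdots$ increase, also from one chain to the next, and end at $n(v)$. So the claim holds for chain elements.

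The generators of these chains do not conflict. Indeed, let $v'$ precede $v''$ on this path, both negative and different from the root, and let $u$ be the child of $v'$ on the path. Then $k(u)<n(v'')$ and
$$r(n(v''))=\gamma_{v''}<\gamma_u=r(n(v'),k(u)).$$

Now induct on names. If $f_e(a,c')$ is alive with $e\ge n(v)$, then by induction $a$ and $c'$ are such generators, with labels $\le e$. This contradicts (A3). ∎

If the path of $x$ ends at a negative node $v$, Claim 1 shows that $\theta_{n(v)}$ fails. If it ends at a positive node $u$, the $u$-chain is infinite and alive, so every $\theta_e$ holds. Therefore
$$M_x\models T\iff x\in B.$$

**Claim 2.** *Each hidden relation holds of given names for a closed set of $x$.*

*Proof.* Each name in $G_0$ occurs for a clopen set of $x$. Its label is determined by the name, and its membership in each $G_e$ is a clopen condition. Names involving $d$ are never alive. For any other name $c$, let $Z(c)$ be the closed set of $x$ such that $c$ occurs and $x\in Z_u$ for all $u$ in its support. Then $c$ can be alive only on $Z(c)$.

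We first make an observation. Suppose that at $x$ the elements $a,c$ are alive, $a$ has label $n$, and $c$ either has finite level $\ge n$ or is a generator with label $>n$. Then the intended colour of $a$ is constant near $x$ within $Z(c)$.

This is clear if $a$ has finite level at $x$. Otherwise $a$ is the generator of some $v$ with $x\in Z_v$ and $n(v)=n$. By Claim 1, the support of $c$ contains a descendant of $v$. So $Z(c)\subseteq Z_u$ for a child $u$ of $v$, and the intended colour of $a$ is $k(u)$ throughout $Z(c)$.

It follows by induction on names that the aliveness of $c$ is locally constant on $Z(c)$. In the step for $f_e(a,c)$, the colour of $a$ matters only when $a,c$ are alive with labels $n<n'\le e$, and then the observation applies. So aliveness is a closed condition. The observation with $c=w$ now shows that $C_{n,k}(a,w)$ is a closed condition as well. ∎

Thus every element of $M_x$, including the markers and the elements of $P$, exists for an open set of $x$. Atomic facts in the actual vocabulary are locally constant where their arguments exist. Enumerate the infinitely many elements of $M_x$ in the order in which initial segments of $x$ confirm their existence, dovetailing over all names. This gives a copy of $M_x$ on $\omega$ that depends continuously on $x$.

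Hence $[\mathrm{Mod}(T)]=D_\alpha(\Sigma^0_2)$, and Theorem C(1) is proved.

### 7.5. Higher levels

Let $\alpha$ be suitable and $n\geq 2$. Suppose $T$ satisfies $(*)$ and realizes $D_\alpha(\Sigma^0_n)$. By adding symbols that $T$ declares empty, we may assume that its vocabulary is infinite. We apply a standard Marker extension, as in [AGLRZ, §4].

The theory $T'$ has an infinite unary predicate $\mathrm{Dom}$. For each old symbol $R$ and each tuple $\bar a$ from $\mathrm{Dom}$, there is a private set of *flags* outside $\mathrm{Dom}$, each of sign $0$ or $1$. A flag may be *cancelled* by a private marker. Separate symbols are used for each $R$.

We require infinitely many cancelled flags of each sign and exactly one uncancelled flag. The sign of that flag is read as the truth value of $R(\bar a)$. These requirements define a $\Pi^0_3$ set $Y$. Finally, $T'$ says that the decoded structure satisfies $T$.

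The reduct to the symbols coding finitely many old symbols is determined by the corresponding decoded reduct and by the number of unused elements, which is infinite. So $T'$ satisfies $(*)$.

Decoding is $\Sigma^0_2$-measurable on $Y$. Hence $\mathrm{Mod}(T')$ is the intersection of $Y$ with a $D_\alpha(\Sigma^0_{n+1})$ set. By §2, it belongs to $D_\alpha(\Sigma^0_{n+1})$.

Conversely, by Lemma 1(b), every $D_\alpha(\Sigma^0_{n+1})$ set equals $h^{-1}(\mathrm{Mod}(T))$ for a $\Sigma^0_2$-measurable $h$. Each atomic truth value of $h(x)$ is a pointwise limit of continuous guesses. Keep one uncancelled flag carrying the current guess, and cancel and replace it whenever the guess changes. Also add cancelled flags of both signs at every stage. This is a continuous reduction to $\mathrm{Mod}(T')$.

So $T'$ is complete and realizes $D_\alpha(\Sigma^0_{n+1})$. Induction on $n$ proves Theorem C(2). ∎
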